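# LIMIT THEOREM FOR QUANTUM RANDOM WALKS WITH CRITICALLY DECAYING RANDOM COINS IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional quantum random walk whose coin at $x$ is $U\exp(iH_x/\sqrt{1+|x|})$, where the $H_x$ are i.i.d. bounded centred Hermitian matrices. Its spectrum is almost surely singular. We prove that $X_n/n$ nevertheless has a weak limit, without averaging over time or over the coins, and we identify the limit. At each energy the group velocity is multiplied by a fair sign and by a universal random factor $Y_\kappa$, which has a density if an explicit parameter $\kappa$ is less than 1 and vanishes otherwise. In particular, the limit distribution is symmetric for every initial state.

*Key words and phrases.* Quantum random walk, limit theorem, decaying random coins, singular continuous spectrum, birth and death chain.

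## 1 Introduction

A classical random walk with independent steps $\pm1$ has Gaussian fluctuations of order $\sqrt n$. A quantum random walk (QRW) with a fixed unitary coin $U=\begin{bmatrix}a&b\\c&d\end{bmatrix}$ spreads on the scale $n$ instead. For $abcd\ne0$, Theorem 3 of Konno (2002) states that $X_n/n$ converges weakly to the density

$$
\frac{\sqrt{1-|a|^2}\,(1-c_\varphi x)}{\pi(1-x^2)\sqrt{|a|^2-x^2}},\qquad |x|<|a|. \tag{1.1}
$$

The constant $c_\varphi$ depends on the initial qubit state $\varphi$ and on the order of coin and shift (A-type or G-type). Grimmett, Janson and Scudo (2004) identified this law as that of the group velocity.

Several authors have extended the theorem to coins $U_x$ depending on the position. Konno (2009), Konno, Łuczak and Segawa (2013), and Konno and Segawa (2014) solved particular models. Suzuki (2016) and Richard, Suzuki and Tiedra de Aldecoa (2019) treated coins that approach their limits at rate $|x|^{-1-\delta}$. Wada (2020) treated long-range phases that a gauge transformation reduces to this case. In these results the moving part of the state is absolutely continuous, and the general theorems are proved with wave operators.

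For random perturbations the borderline rate is $|x|^{-1/2}$. Schrödinger operators with such potentials have no absolutely continuous spectrum, and they pass from singular continuous to point spectrum as the energy varies (Delyon, Simon and Souillard (1985), Kiselev, Last and Simon (1998)). Eigenvalue statistics at this rate were found by Killip and Stoiciu (2009) and Kritchevski, Valkó and Virág (2012). For the dynamics, Kiselev and Last (2000) proved almost ballistic time-averaged spreading, and Germinet, Kiselev and Tcheremchantsev (2004) proved lower bounds on time-averaged moments; see also Bourget, Moreno Flores and Taarabt (2020). We know of no earlier limit distribution for the position in this regime.

The purpose of this paper is to obtain that distribution for QRWs of both types and for every initial state. The law of the perturbation need not have a density.

We borrow three tools.

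- Moment equations with rates $m^2$ and $(m+1)^2$ go back to Berezinskii (1974). Their representation by jump processes, and the method of perturbed test functions, are standard for stationary layered media (Asch *et al.* (1991), Fouque *et al.* (2007)).
- Time averages are expressed through Weyl solutions as in Killip, Kiselev and Last (2003). For the Parseval formula for QRWs, see Damanik, Fillman and Ong (2016).
- Lemma 7 below is a two-sided Bernstein–Szegő approximation (see Simon (2005)).

The main new estimate is Lemma 5. Its error is small for all moments of order $o(n)$, which lets us connect distances of order $1$ with distances of order $n$.

Section 2 defines the walk and its transfer matrices. Section 3 constructs the limit law and states the theorem. Section 4 contains the moment estimate, and Section 5 completes the proof.

## 2 Definition and Transfer Matrix Method

Let $U$ be unitary with $a\neq0$. A common phase does not affect probabilities, so we take $\det U=1$. Let $(H_x)_{x\in\mathbf Z}$ be i.i.d. bounded Hermitian $2\times2$ matrices with mean zero. We write $\mathbb P,\mathbb E$ for their law and expectation, and $\mathcal F_x=\sigma(H_y:y\le x)$. Put

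$$
U_x=U\exp\Big(\frac{iH_x}{\sqrt{1+|x|}}\Big)=\begin{bmatrix}a_x&b_x\\c_x&d_x\end{bmatrix}.
$$

For $\Psi={}^t[\Psi^L,\Psi^R]\in\ell^2(\mathbf Z;\mathbf C^2)$ define

$$
(\mathcal C\Psi)(x)=U_x\Psi(x),\qquad(\mathcal S\Psi)(x)={}^t[\Psi^L(x+1),\Psi^R(x-1)].
$$

The A-type QRW has evolution operator $\mathcal U=\mathcal{SC}$, and the G-type QRW has $\mathcal U=\mathcal{CS}$. Given a deterministic unit vector $\psi$, the position $X_n$ and the spectral measure $\mu$ are defined by

$$
P(X_n=x)=|(\mathcal U^n\psi)(x)|^2,\qquad\langle\psi,\mathcal U^n\psi\rangle=\int e^{in\theta}\mu(d\theta).
$$

Both depend on the environment $(H_x)$.

Let $\Sigma=\{\theta:|\cos\theta|<|a|\}$. For $\theta\in\Sigma$ there are two momenta $p$ for which $\operatorname{diag}(e^{ip},e^{-ip})U$ has the eigenvalue $e^{i\theta}$. Let $e_\pm$ be the corresponding unit eigenvectors. The group speed and the backscattering strength are

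$$
v(\theta)=\frac{\sqrt{|a|^2-\cos^2\theta}}{|\sin\theta|},\qquad
\kappa(\theta)=\frac{\mathbb E|\langle e_+,H_0e_-\rangle|^2}{v(\theta)^2}. \tag{2.1}
$$

We make two assumptions throughout.

**(A1)** The $|a_x|$ are bounded below by a positive constant.

**(A2)** The function $\kappa$ is not identically zero.

Condition (A1) holds if $H_0$ is scalar, or if $\operatorname{ess\,sup}\|H_0\|<|a|$. Since $\kappa$ is real analytic and $\pi$-periodic on $\Sigma$, (A2) makes its zeros isolated. Define the open sets

$$
\mathcal G=\{\theta\in\Sigma:\cos\theta\ne0,\ \kappa(\theta)>0\},\qquad\mathcal M=\{\theta\in\mathcal G:\kappa(\theta)<1\}.
$$

In the proofs we make two reductions. Replacing $\psi$ by $\psi'$ changes $\mu$ and the law of $X_n$ by at most $2\|\psi-\psi'\|$ in total variation, so we take $\psi$ finitely supported. Also, the G-type walk from $\psi$ has the same distributions and spectral measure as the A-type walk from $\mathcal C^{-1}\psi$. We therefore treat the A-type and allow $\psi(x)$ to carry a factor $U_x^*$. The integer $L$ is always large enough that $\operatorname{supp}\psi\subset[-L+2,L-2]$.

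**The flux.** For $0<\eta\le1$ set

$$
z=e^{-\eta/2-i\theta},\qquad F=(1-z\mathcal U)^{-1}\psi,\qquad\zeta_x={}^t[F^R(x+1),F^L(x)].
$$

The equation $F=\psi+z\mathcal UF$ becomes

$$
\zeta_x=T_x\zeta_{x-1}+s_x,\qquad T_x=\frac1{a_x}\begin{bmatrix}z\det U_x&c_x\\-b_x&z^{-1}\end{bmatrix}. \tag{2.2}
$$

Here $|\det T_x|=1$. The source $s_x$ depends only on $z$, $U_x$ and $\psi(x\pm1)$, and vanishes for $|x|\ge L$.

Write $[\zeta]=|\zeta_1|^2-|\zeta_2|^2$ for $\zeta\in\mathbf C^2$. When $s_x=0$, unitarity of $U_x$ gives

$$
[\zeta_{x-1}]-[\zeta_x]=\tanh(\eta/2)\big(|\zeta_{x-1}|^2+|\zeta_x|^2\big)=(1-e^{-\eta})|F(x)|^2. \tag{2.3}
$$

For $x\ge L$ the flux $J_x=[\zeta_x]$ thus equals $(1-e^{-\eta})\sum_{y>x}|F(y)|^2$. By Parseval's identity,

$$
\int_0^{2\pi}J_x\frac{d\theta}{2\pi}=(1-e^{-\eta})\sum_{n\ge0}e^{-\eta n}P(X_n>x). \tag{2.4}
$$

The Poisson integral of $\mu$ is

$$
(1-e^{-\eta})\|F\|^2=[\zeta_L]-[\zeta_{-L}]+(1-e^{-\eta})\sum_{-L<y\le L}|F(y)|^2. \tag{2.5}
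$$

Let $\zeta^\pm$ be nonzero solutions of $\zeta_x=T_x\zeta_{x-1}$ that are square summable at $\pm\infty$. They are unique up to scalars because $|\det T_x|=1$. To construct them, apply the resolvent to $\delta_{x+1}\otimes{}^t[0,1]$ and to $\delta_x\otimes{}^t[1,0]$, noting that its diagonal entries have real part at least $1/2$. This also shows that their directions are holomorphic in $z$.

The direction of $\zeta_x^-$ is $\mathcal F_x$-measurable, and that of $\zeta_x^+$ is independent of $\mathcal F_x$. By (2.3),

$$
[\zeta_x^+]\ge\tanh(\eta/2)\sum_{y\ge x}|\zeta_y^+|^2,\qquad-[\zeta_x^-]\ge\tanh(\eta/2)\sum_{y\le x}|\zeta^-_y|^2. \tag{2.6}
$$

**The basis of free waves.** Let $\theta\in\Sigma$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. At $\eta=0$, the transfer matrix $T$ of the coin $U$ is a unimodular multiple of

$$
\hat T=\frac1{|a|}\begin{bmatrix}e^{-i\theta}&-\bar b\\-b&e^{i\theta}\end{bmatrix}\in SU(1,1).
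$$

Choose $V\in SU(1,1)$, continuously in $\theta$, so that

$$
V^{-1}\hat TV=\Lambda=\operatorname{diag}(e^{ik},e^{-ik}),\qquad\cos k=\frac{\cos\theta}{|a|}.
$$

Comparing diagonal entries in $\hat T=\cos k+i\sin k\,V\sigma_3V^{-1}$ gives $|V_{11}|^2+|V_{12}|^2=1/v$. For large $|x|$ we have, up to a unimodular factor,

$$
V^{-1}T_xV=e^{\eta B/2}\Lambda e^{A_x}e^{\eta B/2},\qquad
A_x=\frac{A'(H_x)}{|x|^{1/2}}+\frac{A''(H_x)}{|x|}+O(|x|^{-3/2}). \tag{2.7}
$$

Here $B=-\frac12V^{-1}\sigma_3V$, the matrices $A_x,A',A''$ belong to the Lie algebra $\mathfrak u(1,1)$, and $A'$ is linear. The matrices $\Lambda$, $e^{sA_x}$ and $e^{sB}$ $(s\ge0)$ preserve the cone $[\xi]\le0$. Moreover,

$$
\operatorname{diag}B=-\frac{\sigma_3}{2v},\qquad\mathbb EA'=0,\qquad\mathbb E|A'_{12}|^2=\kappa. \tag{2.8}
$$

To check the last identity, set $\eta=0$ and let $\tilde T$ be the transfer matrix of $Ue^{isH}$. Let $\phi,\tilde\phi$ be the incoming vectors $F(x)$ for two steps $\zeta\mapsto T\zeta$ and $\tilde\zeta\mapsto\tilde T\tilde\zeta$. The inner product of the outgoing vectors gives

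$$
\langle T\zeta,\sigma_3\tilde T\tilde\zeta\rangle-\langle\zeta,\sigma_3\tilde\zeta\rangle=\langle\phi,(e^{isH}-1)\tilde\phi\rangle .
$$

Take $\zeta,\tilde\zeta$ to be the columns of $V$. The left side is then $(V^{-1}T^{-1}\tilde TV)_{12}$. At $s=0$, the vectors $\phi,\tilde\phi$ are multiples of $e_\pm$ with squared norm $1/v$. Differentiating at $s=0$ proves (2.8).

Put $\xi^\pm_x=V^{-1}\zeta_x^\pm$, and define the reflection coefficients

$$
w_x=\xi^-_{x,1}/\xi^-_{x,2},\qquad f_x=\xi^+_{x,2}/\xi^+_{x,1}.
$$

Both lie in the unit disc. Since $|\det(\zeta_x,\zeta_x^-)|$ is constant for $x\ge L$, we obtain

$$
J_x=W_x\frac{1-|f_x|^2}{|1-w_xf_x|^2},\qquad W_x=\frac{|\det(\zeta_L,\zeta_L^-)|^2}{|\xi^-_{x,2}|^2}. \tag{2.9}
$$

The determinant $\det(\zeta_x,\zeta_x^-)$ vanishes at $x=-L$. At each step it is multiplied by $\det T_x$ and then increased by $\det(s_x,\zeta_x^-)$. Hence $W_x$ is $\mathcal F_x$-measurable. Also, $W_L$ is a continuous function of $\eta\in[0,1]$, $\theta\in\Sigma$, $(H_y)_{|y|\le L}$, and $w_{-L}$ in the closed disc. In particular, $W_L$ is bounded locally uniformly in $\theta$.

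Finally, the reflection that sends $x$ to $-x$ and exchanges the two chiralities preserves our assumptions and leaves $v,\kappa,\mu$ unchanged. Every statement about the right half-line therefore has a mirror image.

## 3 Limit Theorem

Fix $\kappa>0$. Let $M$ and $N$ be independent continuous-time chains on $\mathbf Z_+=\{0,1,\dots\}$ with these jump rates:

| | $m\to m+1$ | $m\to m-1$ |
|---|---|---|
| $M$ | $\kappa(m+1)^2$ | $\kappa m^2$ |
| $N$ | $\kappa m^2$ | $\kappa m^2$ |

We write $P_m,E_m$ when a chain starts at $m$, and put

$$
S^M=\int_0^\infty(2M_s+1)e^{-s}ds,\qquad S^N=\int_0^\infty2N_se^{s}ds .
$$

Convergence in law is called *mixing* if it holds, with the same limit, conditionally on every fixed event of positive probability.

**LEMMA 1.**

(i) *Under $P_m$, $(\log(1+M_s)-\kappa s)/\sqrt{2\kappa s}$ converges to the standard normal law as $s\to\infty$. The convergence is mixing.*

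(ii) *If $\kappa\ge1$, then $S^M=\infty$ a.s. If $\kappa<1$, then $S^M<\infty$ a.s., and the laws of $S^M/(m+1)$ under $P_m$, $m\ge0$, are tight.*

(iii) *$S^N<\infty$ a.s. If $\kappa<1$, the law of $(\kappa\log S^N-\log m)/\sqrt{2\log m}$ under $P_m$ converges to the standard normal law as $m\to\infty$.*

*Proof.* We use the martingale invariance principle (Ethier and Kurtz (1986), Theorem 7.1.4). It says that square-integrable martingales starting at $0$ converge to Brownian motion if their jumps tend uniformly to zero and their predictable variations at each time $s$ tend to $s$ in probability.

Let $h(m)=\sum_{j=1}^m1/j=\log(m+1)+O(1)$. The generator of $M$ maps $h$ to $\kappa$, and that of $N$ maps $h$ to $-\kappa m/(m+1)$. Thus neither chain explodes, and

$$
h(M_s)=h(m)+\kappa s+R_s,\qquad\langle R\rangle_s=\kappa\int_0^s(1+1_{\{M_r>0\}})\,dr,
$$

where $R$ is a martingale with jumps at most $1$. Doob's inequality on dyadic intervals shows that $R_s/s\to0$ a.s. It also shows that $\sup_s(|R_s|-\delta s)$ is tight uniformly in $m$, for each $\delta>0$.

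This proves (ii) for $\kappa\ne1$. It also gives $M_s\to\infty$ and $\langle R\rangle_s\sim2\kappa s$, and hence the normal limit in (i). That limit does not depend on $m$, so the Markov property gives mixing.

If $\kappa=1$, the integrand of $S^M$ is at least a constant times $e^{R_s}$. Bounded jumps and $\langle R\rangle_\infty=\infty$ imply $\limsup R_s=\infty$. Whenever $R\ge0$, Doob's inequality gives conditional probability at least $1/2$ that $R$ stays above $-2$ for one unit of time. Thus $S^M=\infty$.

The jump chain of $N$ is a simple random walk absorbed at $0$, so the absorption time $\tau$ and $S^N$ are finite. The mean time spent at $j\ge1$ is at most $2j/(2\kappa j^2)$. Therefore $E_m\int_0^\tau\kappa(1+N_s)^{-1}ds\le1$. With a new martingale $R$, uniformly for $s\le\tau$,

$$
\log(1+N_s)=\log m-\kappa s+R_s+O_P(1),\qquad\langle R\rangle_s=2\kappa s+O_P(1).
$$

Continue $R$ after $\tau$ by an independent Brownian motion of variance $2\kappa$ per unit time. Then $R_{s\log m}/\sqrt{2\kappa\log m}$ converges to Brownian motion. Since $\log(1+N_s)\geq0$, we have $\tau=O_P(\log m)$. Setting $s=\tau$ now shows that $(\kappa\tau-\log m)/\sqrt{2\log m}$ is asymptotically standard normal. Furthermore,

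$$
\log(1+N_s)+s-\tau=-(1-\kappa)(\tau-s)+R_s-R_\tau+O_P(1).
$$

For $\kappa<1$, the supremum of this expression over $s\le\tau$ is $o_P(\sqrt{\log m})$. Indeed, the drift dominates when $\tau-s\ge\delta\log m$, and the Brownian modulus of continuity controls the remaining range as $\delta\to0$. Together with $S^N\ge2(e^\tau-1)$, this gives $\log S^N=\tau+o_P(\sqrt{\log m})$. ∎

Let $S_{m,m'}$ denote $S^M+S^N$ when $M_0=m$ and $N_0=m'$. For $\kappa<1$, define the law of $Y_\kappa$ by

$$
E\,g(Y_\kappa)=\sum_{m=0}^\infty\ \sum_{m'=m}^{m+1}E\Big[\frac1{S_{m,m'}}\,g\Big(\frac1{S_{m,m'}}\Big)\Big]. \tag{3.1}
$$

For $\kappa\ge1$, put $Y_\kappa=0$. For $y>0$, set

$$
q_m(y)=E_me^{-yS^M},\quad r_m(y)=E_me^{-yS^N},\quad p_m=r_m-r_{m+1},\quad\mathcal J_\kappa=\sum_{m\ge0}p_mq_m .
$$

**PROPOSITION 2.** *For $\kappa<1$, Eq. (3.1) defines a probability law with a density on $(0,1)$, and $Y_\kappa\Rightarrow1$ as $\kappa\to0$. For all $\kappa,y>0$, the sequence $(p_m(y))$ is a probability vector and*

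$$
\mathcal J_\kappa(y)=E\,e^{-y/Y_\kappa}. \tag{3.2}
$$

*This function is jointly continuous in $\kappa$ and $y$.*

*Proof.* We have $r_0=1$, and $r_m$ decreases in $m$ by the monotone coupling of birth and death chains. For each $j$, the process $e^{-Cs}(1+N_s)^{-j}$ is a supermartingale when $C$ is large. Distinguishing whether $N$ falls to $\sqrt m$ before time $1$, we get

$$
r_m(y)\le C_jm^{-j/2}+e^{-2y\sqrt m}. \tag{3.3}
$$

Thus $(p_m)$ is a probability vector. For $\kappa\ge1$ both sides of (3.2) vanish, so suppose $\kappa<1$.

Put $(\mathcal Lq)_m=(m+1)^2(q_{m+1}-q_m)+m^2(q_{m-1}-q_m)$. Conditioning on the first jump gives

$$
q_m'=\frac\kappa y(\mathcal Lq)_m-(2m+1)q_m,\qquad r_m'=-\frac\kappa ym^2(r_{m+1}-2r_m+r_{m-1})+2mr_m .
$$

Consequently,

$$
p_m'=-\frac\kappa y(\mathcal Lp)_m+(2m+1)p_m-r_m-r_{m+1}.
$$

The operator $\mathcal L$ is symmetric, and (3.3) removes the boundary term in summation by parts. Hence $\mathcal J_\kappa'=-\sum_mq_m(r_m+r_{m+1})$. Since $\mathcal J_\kappa(y)\le e^{-y}$, integration gives

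$$
\mathcal J_\kappa(y)=\sum_m\sum_{m'=m}^{m+1}E\big[S_{m,m'}^{-1}e^{-yS_{m,m'}}\big].
$$

This is (3.2), and the total mass of (3.1) is $\mathcal J_\kappa(0+)$. Choose $\kappa<\kappa'<1$ and $m_0=\lceil y^{-\kappa'}\rceil$. As $y\to0$, Lemma 1 gives $r_{m_0}(y)\to0$, and $q_m(y)\to1$ uniformly for $m\le m_0$. So the mass is $1$.

Let $\tau$ be the first jump time of $M$. Then $S^M=(2m+1)(1-e^{-\tau})+e^{-\tau}S'$, with $S'$ independent of $\tau$. Under $P_m$, the law of $S^M$ is therefore absolutely continuous apart from a possible atom at $2m+1$, of mass $P(S'=2m+1)$. Applying this statement to the starting points $m\pm1$ shows that the mass is zero. Since $S^M\ge1$, the variable $Y_\kappa$ has a density on $(0,1)$.

Finally, realize the chains by running those with parameter $1$ at speed $\kappa$. By dominated and monotone convergence, $S^M$ and $S^N$ are a.s. continuous $[0,\infty]$-valued functions of $\kappa$. Thus $p_m$ and $q_m$ are jointly continuous, and so is $\mathcal J$ by Scheffé's lemma. As $\kappa\to0$ we have $S_{0,0}\to1$, so this single term of (3.1) tends to $g(1)$ and carries all the mass. ∎

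We can now state the main result. Let $\epsilon$ be a fair sign independent of $Y_\kappa$.

**THEOREM 3.** *Consider the A-type or G-type QRW under (A1) and (A2), with any initial state $\psi$. As $n\to\infty$, the law of $X_n/n$ converges weakly, in $\mathbb P$-probability, to*

$$
\Pi=\mu(\mathcal M^c)\,\delta_0+\int_{\mathcal M}\operatorname{Law}\big(\epsilon\,v(\theta)\,Y_{\kappa(\theta)}\big)\,\mu(d\theta). \tag{3.4}
$$

*Almost surely, $\mu$ is singular with respect to Lebesgue measure and has no atoms in $\mathcal M$.*

Thus the density part of $\Pi$ comes entirely from singular continuous spectrum. The environment and the initial state enter only through $\mu$. The averaged law of $X_n/n$ converges to $\mathbb E\Pi$. We do not claim almost sure convergence.

Next we turn to symmetry of distribution.

**COROLLARY 4.** *The law $\Pi$ is symmetric for every $\psi$. Replace $H_x$ by $\lambda H_x$ and let $\lambda\downarrow0$. Then $\Pi(\{0\})\to0$ uniformly in the environment. If $abcd\ne0$ and the walk starts at the origin, then for every qubit state $\Pi$ converges weakly to the density (1.1) with $c_\varphi$ replaced by $0$.*

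*Proof.* Symmetry is immediate from (3.4). As $\lambda\to0$, the operator $\mathcal U$ converges in norm, uniformly in the environment, to the homogeneous operator. So $\mu$ converges weakly to its spectral measure $\mu^0$, which is absolutely continuous and satisfies $\mu^0(\mathcal G)=1$.

The parameter $\lambda^2\kappa$ tends to zero uniformly on compact subsets of $\mathcal G$. Hence $\mu(\mathcal M)\to1$, and by Proposition 2, $\Pi$ tends to the law of $\epsilon v(\theta)$ under $\mu^0$. This is the symmetrized law of the group velocity, which is the even part of (1.1). ∎

As a first example, take random phases $H_x=h_xI$ with variance $\sigma^2>0$, and $b\neq0$. A direct computation gives $|\langle e_+,e_-\rangle|^2=1-v^2/|a|^2$, so

$$
\kappa=\sigma^2\big(v^{-2}-|a|^{-2}\big).
$$

For the Hadamard walk, $\kappa<1$ means $v>\sigma/\sqrt{1+2\sigma^2}$. The homogeneous A-type Hadamard walk from ${}^t[0,1]$ satisfies $E(X_n)/n\to(2-\sqrt2)/2$ (Konno (2002)). For every $\sigma>0$ the limit is $0$ instead.

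As a second example, let $U=I$, and let the law of $H_0$ be invariant under conjugation by diagonal unitary matrices. Then $v=1$ and $\kappa=\mathbb E|(H_0)_{12}|^2$. Conjugating $\mathcal U$ by the multiplication operator $e^{i\phi x\sigma_3}$ shows that the law of its set of eigenvalues is rotation invariant. The four points outside $\mathcal G$ therefore carry no mass a.s., and the limit of $X_n/n$ is exactly $\epsilon Y_\kappa$.

## 4 Moments of Reflection Coefficients

We consider $\ell=1$ or $2$ energies at once. A tuple in $\mathcal G^\ell$ is *nonresonant* if $\ell=1$ or $\cos^2\theta_1\ne\cos^2\theta_2$. For such a tuple,

$$
e^{2i\beta\cdot k}\ne1\qquad\text{for all }\beta\in\mathbf Z^\ell\text{ with }1\le|\beta|\le2, \tag{4.1}
$$

where $|\beta|=\sum_j|\beta_j|$. An index $j$ indicates evaluation at $\theta_j$, and products run over $1\le j\le\ell$. Chains in the $j$th factor have parameter $\kappa_j$. We write $w^{\langle\alpha\rangle}=w^\alpha$ for $\alpha\ge0$ and $w^{\langle\alpha\rangle}=\bar w^{|\alpha|}$ for $\alpha<0$.

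**LEMMA 5.** *Let $L$ be large and $\eta$ small, let $m\in\mathbf Z_+^\ell$, and put $\varepsilon=L^{-1/2}+\eta(1+|m|)$. The following estimates hold locally uniformly in the nonresonant tuple, with constants independent of $L,x,\eta,m$.*

(i) *For $x\ge L$, we have $\mathbb E[\prod W_x^j\mid\mathcal F_L]\le2\prod W_L^j$ and*

$$
\mathbb E\Big[\prod W_x^j|w_x^j|^{2m_j}\Bigm|\mathcal F_L\Big]=\Big(\prod\Theta_j+O(\varepsilon)\Big)\prod W_L^j,
$$

*where, with $s=\log(x/L)$,*

$$
\Theta_j=E_{m_j}\Big[|w_L^j|^{2M_s}\exp\Big(-\frac{\eta x}{v_j}\int_0^s(2M_r+1)e^{-r}dr\Big)\Big].
$$

(ii) *For fixed $\alpha\in\mathbf Z^\ell$,*

$$
\mathbb E\prod(f_L^j)^{\langle\alpha_j\rangle}|f_L^j|^{2m_j}=1_{\{\alpha=0\}}\prod r_{m_j}(\eta L/v_j)+O(\varepsilon).
$$

*The same holds with $w_{-L}$ in place of $f_L$.*

*Proof.* We follow a vector $\xi_t$ from $t=x'$ to $t=x$.

- In (i), $\xi_t=\xi_t^-$ and $x'=L$. We set $\nu=1$ and $\alpha=0$.
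- In (ii), $\xi_t$ is $\sigma_1\xi_t^+$ or $\xi^-_{-t}$. We set $\nu=0$ and $x=L$, and we will let $x'\to\infty$.

Inverting (2.7) and conjugating by $\sigma_1$ preserves its form, the cone property and (2.8). So in each case the step at $t$ has the form (2.7), with $t\geq L$ in place of $|x|$, and is independent of the past.

On the product of the cones $|w_j|\le1$, where $w_j=\xi_1^j/\xi_2^j$, define

$$
\Omega=\prod|\xi_2^j|^{-2\nu},\qquad G_m=\Omega\prod w_j^{\langle\alpha_j\rangle}|w_j|^{2m_j},\qquad D(m)=\sum_j\frac{2m_j+|\alpha_j|+\nu}{v_j}.
$$

The unimodular factors omitted in (2.7) do not affect these functions.

*Step 1: derivatives.* For an $\ell$-tuple of matrices $A$, let $\partial_AG(\xi)=\frac d{ds}G(e^{sA}\xi)|_{s=0}$. Suppose that $A_1,\dots,A_n$ are bounded and that at most $i$ of them lie outside $\mathfrak u(1,1)^\ell$. We claim that

$$
|\partial_{A_1}\cdots\partial_{A_n}G_m|\le C_nD(m)^i\,\Omega. \tag{4.2}
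$$

If $D(m)=0$, then $G_m=1$ and there is nothing to prove. Otherwise $D(m)\geq\max(1,|m|)$, and by the product rule it suffices to treat one energy.

Both $\partial_Aw$ and $\partial_A\log|\xi_2|^2$ are polynomials in $w,\bar w$. Put $u=|w|^2$. If $A\in\mathfrak u(1,1)$, then $(1-u)|\xi_2|^2$ is conserved, so $\partial_Au$ is divisible by $1-u$. The derivative in (4.2) is thus a finite sum of terms

$$
\Omega\cdot(\text{polynomial in }w,\bar w)\cdot(1-u)^r\frac{d^s}{du^s}u^m,\qquad s\le r+i,
$$

where the polynomials do not depend on $m$. The inequality $\binom pr(1-u)^ru^{p-r}\le1$ now proves (4.2).

*Step 2: averaged generators.* Say that $G$ has *weight* $\beta$ if $G(e^{i\phi\sigma_3}\xi)=e^{2i\beta\cdot\phi}G(\xi)$ for all $\phi\in\mathbf R^\ell$. Thus $G_m$ has weight $\alpha$. Define

$$
\mathcal A=\tfrac12\mathbb E\,\partial_{A'}^2+\partial_{\mathbb EA''},\qquad\mathcal B=\tfrac12(\partial_B+\partial_{\Lambda^{-1}B\Lambda}).
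$$

Split these into parts $\mathcal A_\beta,\mathcal B_\beta$ that change the weight by $\beta$. Only $|\beta|\le2$ occurs. The parts are Fourier coefficients under conjugation by $e^{i\phi\sigma_3}$, so (4.2) applies to them too.

For one energy and $A\in\mathfrak u(1,1)$, the off-diagonal part of $A$ acts on $G/\Omega$ as $A_{12}\mathcal X+\overline{A_{12}}\,\bar{\mathcal X}$, where $\mathcal X=\partial_w-\bar w^2\partial_{\bar w}-\nu\bar w$. We compute

$$
\begin{aligned}
\tfrac12(\mathcal X\bar{\mathcal X}+\bar{\mathcal X}\mathcal X)w^p\bar w^r={}&pr\,w^{p-1}\bar w^{r-1}+(p+\nu)(r+\nu)w^{p+1}\bar w^{r+1}\\
&-\big(p^2+r^2+\nu(p+r+1)\big)w^p\bar w^r .
\end{aligned}
$$

The diagonal part of $A$ multiplies $G_m$ by an imaginary constant, which is independent of $m$ and vanishes if $\alpha=0$. A product of off-diagonal parts at different energies changes the weight, and so does a product of a diagonal and an off-diagonal part. Therefore (2.8) gives

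$$
\mathcal A_0G_m=(\mathcal QG)_m-\gamma G_m,\qquad\mathcal B_0G_m=-D(m)G_m. \tag{4.3}
$$

Here $\Re\gamma\ge0$, and $\gamma=0$ if $\alpha=0$. The operator $\mathcal Q$ acts on the index $m$. It generates independent chains whose death and birth rates are, respectively,

$$
\kappa_jm_j(m_j+|\alpha_j|),\qquad\kappa_j\{m_j(m_j+|\alpha_j|)+\nu(2m_j+1)\}.
$$

For $\alpha=0$, these chains are $M$ when $\nu=1$ and $N$ when $\nu=0$.

*Step 3: test functions.* Start a chain $m(t)$ with generator $\mathcal Q/t$ at $m(x)=m$, and run it towards $x'$, opposite to the recursion. With integrals over the interval between $x$ and $t$, put

$$
g_t=E\big[e^{-\int(\eta D(m(r))+\gamma/r)dr}\,G_{m(t)}\big],\qquad n_i(t)=E\big[e^{-\eta\int D(m(r))dr}D(m(t))^i\big].
$$

Since $\mathcal QD^i\le C_iD^i$, all moments are finite and we may differentiate under the expectation. Thus (4.2) holds for $g_t$ with $n_i(t)$ in place of $D(m)^i$. By (4.3), the derivative in the direction of the recursion satisfies

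$$
\dot g_t=-(t^{-1}\mathcal A_0+\eta\mathcal B_0)g_t,\qquad g_x=G_m. \tag{4.4}
$$

In the direction of the chain,

$$
n_0'=-\eta n_1,\qquad n_1'\le Cn_1/t-\eta n_2,\qquad n_2'\le Cn_2/t .
$$

Integrating the first two relations gives

$$
\eta\int n_1\le1,\qquad\eta\sup n_1+\eta^2\int n_2\le2\eta D(m)+C/L. \tag{4.5}
$$

Let $\bar n_i(t)$ be the supremum of $n_i$ over the unit step at $t$. On the chain's first step it is at most $CD(m)^i$. On any later step it is at most $C$ times the integral of $n_i$ over the preceding step. Hence, if $\eta D(m)\le1$,

$$
\sum_t\varepsilon_t\le C\varepsilon,\qquad\text{where }\ \varepsilon_t=t^{-3/2}+\eta t^{-1/2}\bar n_1(t)+\eta^2\bar n_2(t). \tag{4.6}
$$

*Step 4: removal of oscillations.* Let $\mathcal T_t$ be the transition operator of the recursion from $t$ to the next point $t^+$. Write its matrix as $\Lambda e^{\eta\Lambda^{-1}B\Lambda/2}e^{A}e^{\eta B/2}$. Apply Taylor's formula to the three exponentials from left to right, to orders one, two and one. All intermediate points lie in the cones, and $\Omega$ changes by a bounded factor. By (4.2), (4.4) and $\mathbb EA'=0$,

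$$
\mathcal T_tg_{t^+}=e^{2i\alpha\cdot k}\Big(g_t+\sum_{\beta\ne0}h_{t,\beta}\Big)+O(\varepsilon_t\Omega),\qquad h_{t,\beta}=(t^{-1}\mathcal A_\beta+\eta\mathcal B_\beta)g_t .
$$

Expanding to order zero in the same way gives

$$
\mathcal T_th_{t^+,\beta}=e^{2i(\alpha+\beta)\cdot k}h_{t,\beta}+O(\varepsilon_t\Omega).
$$

By (4.1) we may define $\tilde g_t=g_t+\sum_{\beta\ne0}h_{t,\beta}/(1-e^{2i\beta\cdot k})$. Then

$$
\mathcal T_t\tilde g_{t^+}=e^{2i\alpha\cdot k}\tilde g_t+O(\varepsilon_t\Omega),
$$

and $\tilde g_t-g_t=O(\varepsilon\Omega)$ by (4.5). Summing over the steps and using (4.6), we obtain, conditionally on the starting vector,

$$
\Big|\mathbb EG_m(\xi_x)-e^{2i|x-x'|\alpha\cdot k}g_{x'}(\xi_{x'})\Big|\le C\varepsilon\max_t\mathbb E\,\Omega(\xi_t). \tag{4.7}
$$

For $\eta D(m)>1$ this bound is trivial.

In case (i), first take $m=0$. Since $G_0=\Omega$ and $g_L\le\Omega$, applying (4.7) at every endpoint up to $x$ gives $\max_t\mathbb E\Omega(\xi_t)\le2\Omega(\xi_L)$ for large $L$ and small $\eta$. The time change $t=xe^{-r}$ gives $g_L(\xi_L)=\Omega(\xi_L)\prod\Theta_j$. Multiplying by the $\mathcal F_L$-measurable numerators of the $W^j_x$ proves (i).

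In case (ii), $\Omega=1$. We have $D\ge1$ except at the absorbing state $m=0$ when $\alpha=0$. The time change $t=Le^r$ therefore shows that $g_{x'}\to1_{\{\alpha=0\}}\prod r_{m_j}(\eta L/v_j)$ uniformly as $x'\to\infty$. This proves (ii). ∎

## 5 Proof of Theorem 3

We first measure how much flux escapes to the left. Let $\Phi$ be the standard normal distribution function, and put $\rho=\log(1/\eta)$.

**LEMMA 6.** *Fix $x\in\mathbf Z$ and a nonresonant tuple, and let $\eta\to0$. Then $|w_x^j|\to1$ in probability. If all $\kappa_j<1$, the variables*

$$
\Xi_j=\frac{-\log(1-|w_x^j|^2)-\kappa_j\rho}{\sqrt{2\kappa_j\rho}}
$$

*converge jointly to independent standard normal variables, and the convergence is mixing.*

*Proof.* Fix a large integer $K$. By (A1), the norms $|\xi_y^-|$ for $y$ between $-K$ and $x$ are comparable. Eqs. (2.3) and (2.6) then show that $1-|w_x|^2$ and $1-|w_{-K}|^2$ are comparable, with deterministic constants independent of $\eta$.

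For each fixed $m$ we have $r_m(\eta K/v)\to1$. Apply Lemma 5 (ii) and then let $m\to\infty$. For every $\delta>0$ this gives

$$
\limsup_{\eta\to0}\mathbb P(1-|w_{-K}|^2>\delta)\le CK^{-1/2}.
$$

By comparability the same bound holds for $w_x$. Letting $K\to\infty$ proves the first assertion.

Next take $m_j=\lfloor\exp(\kappa_j\rho+u_j\sqrt{2\kappa_j\rho})\rfloor$ with $u_j\in\mathbf R$. Then $\eta m_j\to0$, and Lemma 1 (iii) gives $r_{m_j}(\eta K/v_j)\to1-\Phi(u_j)$. An event $\mathcal E$ depending on finitely many coins is independent of $w_{-K}$ when $K$ is large. Hence

$$
\mathbb E\Big[1_{\mathcal E}\prod|w_{-K}^j|^{2m_j}\Big]=\mathbb P(\mathcal E)\prod\big(1-\Phi(u_j)\big)+O(K^{-1/2})+o(1).
$$

The $j$th factor on the left tends uniformly to $1$ on $\{\Xi_j>u_j+\delta\}$ and to $0$ on $\{\Xi_j<u_j-\delta\}$. Letting $K\to\infty$ and $\delta\to0$ gives the claimed limit conditionally on $\mathcal E$. General events follow by approximation. ∎

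**LEMMA 7.** *Almost surely, $W_L$ has a limit $W_L^0(\theta)$ as $\eta\to0$ for a.e. $\theta\in\mathcal G$. The measure $W_L^0\,d\theta/2\pi$ is the restriction to $\mathcal G$ of a probability measure $\mu^L$, and $\mu^L\Rightarrow\mu$ as $L\to\infty$.*

*Proof.* The ratio $\zeta^-_{-L,1}/\zeta^-_{-L,2}$ is bounded and holomorphic in $z$, so it has radial limits a.e. Therefore $w_{-L}$ and $W_L$ have limits too. By Lemma 6 and Fubini's theorem, almost surely $|w_{-L}|\to1$ for a.e. $\theta\in\mathcal G$.

Let $\mu^L$ be the spectral measure of the walk in which $U_y$ is replaced by $U$ for $y>L$. Strong convergence of the evolution operators gives $\mu^L\Rightarrow\mu$.

The modified walk has the same $W_L$ and $w_{\pm L}$. Its vector $\xi_L^+$ is an eigenvector of $e^{\eta B/2}\Lambda e^{\eta B/2}$. Since $\Lambda$ has distinct eigenvalues and $|f_L|<1$, its coefficient $f_L$ tends to $0$ locally uniformly in $\theta$. By (2.9) and (2.2), its vectors $\zeta_y$ with $|y|\le L$ stay locally uniformly bounded. Thus $[\zeta_L]\to W_L^0$ and $[\zeta_{-L}]=O(1-|w_{-L}|^2)\to0$ a.e. By (2.5), the Poisson integral of $\mu^L$ converges a.e. and locally boundedly to $W_L^0$ on $\mathcal G$. ∎

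**PROPOSITION 8.** *Let $\eta\to0$ and $\eta x\to t>0$. Let $\Gamma$ be a bounded random variable, and let $\chi$ be continuous with compact support in the set of nonresonant tuples. Then*

$$
\mathbb E\Big[\Gamma\int\chi\prod J_x(\theta_j)\frac{d\theta_j}{2\pi}\Big]\longrightarrow\mathbb E\Big[\Gamma\int\chi\prod\tfrac12\mathcal J_{\kappa_j}(t/v_j)\,\mu(d\theta_j)\Big].
$$

*Proof.* Both integrals are bounded by $\sup|\chi|$. By approximation we may assume that $|\Gamma|\le1$ and that $\Gamma$ is $\mathcal F_L$-measurable for all large $L$. Put $y_j=t/v_j$.

Apply Lemma 5 (ii) at the site $x$. It shows that the $f_x^j$ converge jointly in law to independent rotation invariant variables $f^j$ with $E|f^j|^{2m}=r_m(y_j)$. For each integer $p\ge1$, (2.6) and Jensen's inequality give

$$
(1-|f_x|^2)^{-p}\le\frac C{x+1}\sum_{y=x}^{2x}\frac{|\xi_x^+|^{2p}}{|\xi_y^+|^{2p}} .
$$

Since $\Lambda$ is unitary and $\mathbb EA'=0$, each backward step multiplies the conditional mean of $|\xi^+|^{2p}$ by at most $1+C(x^{-1}+\eta)$. So the right side has bounded expectation.

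The fraction multiplying $W_x$ in (2.9) is at most $4/(1-|f_x|^2)$. By uniform integrability, uniformly over deterministic $|w_j|\le1$,

$$
\mathbb E\prod\frac{1-|f_x^j|^2}{|1-w_jf_x^j|^2}\longrightarrow\prod E\frac{1-|f^j|^2}{1-|w_jf^j|^2}=\prod\sum_{m_j\ge0}p_{m_j}(y_j)|w_j|^{2m_j}.
$$

Now $f_x$ is independent of $\mathcal F_x$, and $\mathbb E\prod W_x^j$ is bounded by Lemma 5 (i). It follows that $\mathbb E\prod J_x(\theta_j)$ is locally uniformly bounded, and

$$
\mathbb E\Big[\Gamma\prod J_x(\theta_j)\Big]=\sum_m\Big(\prod p_{m_j}(y_j)\Big)\mathbb E\Big[\Gamma\prod W_x^j|w_x^j|^{2m_j}\Big]+o(1). \tag{5.1}
$$

Fix $L$ and $m$, and apply Lemma 5 (i), in which $s=\rho+O(1)$. If $\kappa_j\ge1$, then $\Theta_j\to0=q_{m_j}(y_j)$ uniformly.

If $\kappa_j<1$, take $\Xi_j$ at the site $L$. The factor $|w_L^j|^{2M_s}$ is asymptotically the indicator of

$$
\frac{\log(1+M_s)-\kappa_js}{\sqrt{2\kappa_js}}<\Xi_j .
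$$

Lemma 1 (i) therefore gives $\Theta_j-q_{m_j}(y_j)\Phi(\Xi_j)\to0$ in probability. For a standard normal $\Xi$ we have $E\Phi(\Xi)=1/2$. By Lemmas 6 and 7 and the boundedness of $W_L$, for a.e. tuple,

$$
\mathbb E\Big[\Gamma\prod W_L^j\Theta_j\Big]\longrightarrow\mathbb E\Big[\Gamma\prod\tfrac12q_{m_j}(y_j)W_L^0(\theta_j)\Big].
$$

The weights in (5.1) sum to one, so dominated convergence in $m$ yields

$$
\limsup_{\eta\to0}\Big|\mathbb E\Big[\Gamma\prod J_x(\theta_j)\Big]-\mathbb E\Big[\Gamma\prod\tfrac12\mathcal J_{\kappa_j}(y_j)W_L^0(\theta_j)\Big]\Big|\le\frac C{\sqrt L}\,\mathbb E\prod W_L^0(\theta_j).
$$

Integrate against $|\chi|$, using the local bounds to apply Fatou's lemma. By Lemma 7 the right side contributes $O(L^{-1/2})$. Finally let $L\to\infty$, using $\mu^L\Rightarrow\mu$ and the continuity of $\mathcal J$. ∎

*Proof of Theorem 3.* There are four steps.

*Step 1: exceptional energies.* Let $\mu_c$ be the continuous part of $\mu$. For every environment and every continuous $\chi\ge0$,

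$$
\limsup_{\eta\to0,\ x\to\infty}\ \int\chi\,(1-e^{-\eta})\sum_{|y|>x}|F(y)|^2\frac{d\theta}{2\pi}\le\int\chi\,d\mu_c. \tag{5.2}
$$

To see this, note that the square root of the integral is a seminorm in $\psi$. The pure point component of $\psi$ has a precompact orbit, so its contribution vanishes by Parseval's identity. For the continuous component, the integrand is at most $\chi$ times the Poisson integral of $\mu_c$.

The operator $\mathcal U$ is a compact perturbation of the homogeneous one, whose spectrum is $\overline\Sigma$. Since $\overline\Sigma\setminus\mathcal G$ is countable, $\mu_c$ is carried by $\mathcal G$. The set of resonant pairs has finite sections, so it is $\mu_c\otimes\mu_c$-null.

*Step 2: convergence of time averages.* Put

$$
I_\eta=\int J_x\frac{d\theta}{2\pi},\qquad I=\frac12\int_{\mathcal G}\mathcal J_{\kappa(\theta)}\big(t/v(\theta)\big)\,\mu(d\theta).
$$

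In Proposition 8, let $\chi$ increase to the indicator of the nonresonant set. By (5.2), every weak limit point of $J_x\,d\theta/2\pi$ is dominated by $\mu_c$. Step 1 therefore shows that the omitted mass tends to zero.

Taking $\ell=1$ and $\Gamma=I$ gives $\mathbb E[II_\eta]\to\mathbb EI^2$. Taking $\ell=2$ and $\Gamma=1$ gives $\limsup\mathbb EI_\eta^2\le\mathbb EI^2$. Hence $I_\eta\to I$ in $L^2(\mathbb P)$.

Given the environment, let $Z$ have law $\Pi$. Choose $\eta=\lambda/n$ and $x=\lfloor un\rfloor$ with $\lambda,u>0$. By (2.4), (3.2) and reflection, in $\mathbb P$-probability,

$$
\int_0^\infty\lambda e^{-\lambda s}P(\pm X_{\lfloor ns\rfloor}>un)\,ds\longrightarrow\int_0^\infty\lambda e^{-\lambda s}P(\pm sZ>u)\,ds. \tag{5.3}
$$

*Step 3: removal of the time average.* Every subsequence has a further subsequence along which (5.3) holds a.s. for all rational $\lambda,u>0$. Fix an environment in which it holds. The functions $e^{-\lambda s}$ span a dense subspace of $L^1(0,\infty)$, so the weight in (5.3) may be replaced by the indicator of $[1,1+\delta]$. For every bounded Lipschitz $g$, it follows that

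$$
\frac1\delta\int_1^{1+\delta}E\,g(X_{\lfloor ns\rfloor}/n)\,ds\longrightarrow\frac1\delta\int_1^{1+\delta}E\,g(sZ)\,ds .
$$

The coin preserves the position distribution, and the shift moves each component by one site. Therefore

$$
|E\,g(X_{j+1}/n)-E\,g(X_j/n)|\le\operatorname{Lip}(g)/n .
$$

Letting $\delta\to0$ gives $E\,g(X_n/n)\to E\,g(Z)$ along the subsequence. This proves the convergence in probability.

*Step 4: spectral type.* Let $\chi\ge0$ be continuous with compact support in $\mathcal M$. Proposition 8, its mirror image and (5.2) give

$$
\mathbb E\int\chi\,\mathcal J_\kappa(t/v)\,d\mu\le\mathbb E\int\chi\,d\mu_c .
$$

Since $\mathcal J_\kappa(0+)=1$ on $\mathcal M$, letting $t\to0$ shows that $\mu$ a.s. has no atoms there.

Each component of $F$ is the Cauchy transform of a finite measure, so it has finite radial limits a.e. By the proof of Lemma 7 and its mirror image, almost surely $|w_{-L}|\to1$ and $|f_L|\to1$ for a.e. $\theta\in\mathcal G$. All terms on the right of (2.5) then tend to zero. Thus $\mu$ has no absolutely continuous part on $\mathcal G$, and by Step 1 it has none elsewhere. ∎
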